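\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}

\title{Critical heat kernel estimates via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Barbatis, Filippas and Tertikas for the
Dirichlet heat kernel of $-\Delta-((N-2)/2)^2|x|^{-2}$ on a bounded domain. The
kernel is compared with two explicit supersolutions; no Sobolev, Nash or Harnack
inequality is used. The method also applies to their other potentials with a
critical singularity at the origin.
\end{abstract}

\section{Introduction}

Our aim is to show that upper heat kernel estimates for Schr\"odinger operators with
a critical Hardy singularity can be obtained from the parabolic maximum principle alone.

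Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain containing the origin, and
consider the operator
\begin{equation}
Hu=-\Delta u-\frac{\alpha^2}{|x|^2}u,\qquad u|_{\partial\Omega}=0,
\qquad \alpha=\frac{N-2}{2}.
\label{eq:H}
\end{equation}
Barbatis, Filippas and Tertikas \cite[Theorem 4.2]{BFT} proved that its heat kernel
satisfies
\begin{equation}
K(t,x,y)\leq c\,t^{-N/2}|x|^{-\alpha}|y|^{-\alpha},\qquad t>0,\; x,y\in\Omega .
\label{eq:bft}
\end{equation}
Their proof rests on two substantial results: the logarithmic Hardy-Sobolev
inequality of Filippas and Tertikas \cite{FT}, and the equivalence between Sobolev
inequalities and uniform heat kernel bounds \cite[Theorem 2.4.2]{D}, which they apply
in a weighted space. In Theorem \ref{thm:main} we prove (\ref{eq:bft}) without
either of them.

Several other routes to estimates of this kind are known, and some give more, such as
Gaussian factors and lower bounds. Milman and Semenov \cite{MS} treat $\R^N$ by a
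weighted version of Nash's method. Moschini and Tesei \cite{MT} and Filippas, Moschini
and Tertikas \cite{FMT} go through a weighted parabolic Harnack inequality, while
Metafune, Negro and Spina \cite{MNS} use spherical harmonics and Bessel heat kernels.
Closest to the present work is the method of Ioku, Ishige and Yanagida \cite{IIY} and
Ishige, Kabeya and Ouhabaz \cite{IKO}, which goes back to earlier papers of Ishige and
Kabeya. There a supersolution controls the inside of a paraboloid $|x|<\delta\sqrt t$,
once the outside has been dealt with by integral bounds and local $L^\infty$ estimates
for parabolic equations.

We instead dominate the kernel everywhere by one supersolution, built from two
familiar functions,
\[
(4\pi t)^{-N/2}e^{-|x-y|^2/4t}\qquad\mbox{and}\qquad |x|^{-\alpha}\,t^{-1}e^{-|x|^2/4t}.
\]
The first has the correct pole at $y$ but takes no account of the potential. The second,
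the self-similar solution found in V\'azquez and Zuazua \cite{VZ}, has the correct
singularity at the origin but no pole at $y$. We cut off the first, as in the classical
parametrix construction, which produces a bounded error on a compact set. We then modify
the second so that it becomes a {\em strict} supersolution, and a multiple of it absorbs
the error. Scaling makes the constants independent of $y$, and we arrive at
\[
K(t,x,y)\leq c\bigl(t^{-N/2}+t^{-1}|x|^{-\alpha}|y|^{-\alpha}\bigr)
\]
on any domain. On a bounded domain this is (\ref{eq:bft}) for small times, and an
elementary barrier takes care of large times. The estimates themselves are known; our
contribution is this way of proving them.

The paper is organized as follows. Section 2 contains the cut-off argument and
Section 3 the proof of (\ref{eq:bft}). In Section 4, which is not needed for
(\ref{eq:bft}), we combine the cut-off argument with the barrier of \cite{IIY,IKO} to
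recover the other critical heat kernel theorems of \cite{BFT}, on $\R^N$ and with
logarithmic terms. The Hardy-Sobolev inequalities of \cite{BFT} are neither used nor reproved.

\section{A comparison lemma}

In this section $\Omega\subset\R^N$ is any domain containing the origin and
$0\leq V\leq\Lambda|x|^{-2}$. We write
\[
L=\partial_t-\Delta-V,\qquad G_y(t,x)=(4\pi t)^{-N/2}e^{-|x-y|^2/4t}.
\]

\subsection{Standard preliminaries}

As in \cite{BFT}, the operator $H=-\Delta-V$ is defined by closing the form
$\int(|\nabla u|^2-Vu^2)dx$ on $C^1_c(\Omega\setminus\{0\})$. In all our examples
$\Delta\phi+V\phi=0$ has a positive solution in $\Omega\setminus\{0\}$, so the form
equals $\int\phi^2|\nabla(u/\phi)|^2dx$ and is nonnegative.

Let $\omega$ be a smooth bounded open set with
$\overline\omega\subset\Omega\setminus\{0\}$, so that $m=\sup_\omega V$ is finite. The
Dirichlet heat kernel $K_\omega$ of $-\Delta-V$ on $\omega$ is symmetric, and comparison
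with the free heat equation gives
\begin{equation}
0\leq K_\omega(t,x,y)\leq e^{mt}G_y(t,x).
\label{eq:rough}
\end{equation}
By a supersolution we mean a function $W$ of class $C^1$, with $\nabla W$ locally
Lipschitz in $x$, such that $LW\geq0$ almost everywhere. We use the maximum principle
in the following form: {\em if $W\geq0$ is a supersolution on
$[s,\infty)\times\overline\omega$, $s>0$, and $K_\omega(\cdot,\cdot,y)\leq W$ at time
$s$, then the same holds at all later times.} Indeed, testing with $v=(K_\omega-W)_+$ gives
\begin{equation}
\frac{d}{dt}\int_\omega v^2dx\leq 2m\int_\omega v^2dx .
\label{eq:mp}
\end{equation}

If the sets $\omega_n$ increase to $\Omega\setminus\{0\}$, then $K_{\omega_n}$ increases
to $K$. To see this, let $H_n$ be the operator on $\omega_n$ and note that
$(H_n+1)^{-1}f$ is the orthogonal projection of $(H+1)^{-1}f$, in the form domain of $H$,
onto $H^1_0(\omega_n)$. These subspaces increase and have dense union. Hence the
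resolvents, and with them the semigroups, converge strongly.
It is therefore enough to estimate $K_\omega$ with constants independent of $\omega$.

\subsection{Cutting off the Gaussian}

For $y\in\omega$ we set
\[
Q_y=\{(t,x):\ 0\leq t\leq|y|^2,\ |x-y|\leq|y|/2\}.
\]
\begin{lemma}
Let $Z$ be a positive supersolution on $[0,\infty)\times\overline\omega$ such that
$LZ\geq1$ in the part of this set that lies in $Q_y$. Then
\[
K_\omega(t,x,y)\leq c\bigl(t^{-N/2}+|y|^{-N-2}Z(t,x)\bigr),\qquad t>0,\; x\in\omega,
\]
where $c$ depends only on $N$ and $\Lambda$.
\label{lem:cut}
\end{lemma}
{\em Proof.} The statement is invariant under parabolic scaling, so we may take
$|y|=1$. Then $V\leq4\Lambda$ on $Q_y$, and $F=e^{4\Lambda t}G_y$ satisfies $LF\geq0$
there. Let $0\leq\chi\leq1$ be a smooth function on $[0,\infty)\times\R^N$ that equals one
near $(0,y)$ and vanishes outside $Q_y$; we use translates of the same function for all $y$.
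Outside a neighbourhood of $(0,y)$, both $F$ and $\nabla F$ are bounded on $Q_y$. Hence
\[
L(\chi F)=\chi LF+(\chi_t-\Delta\chi)F-2\nabla\chi\cdot\nabla F\geq-A\,{\bf 1}_{Q_y}
\]
for some $A=A(N,\Lambda)>0$, and $U=\chi F+AZ$ is a supersolution for $t>0$.

For all small $s>0$ we have $G_y(s,\cdot)\leq U(s,\cdot)$ on $\overline\omega$. Near $y$
this holds because $\chi=1$. Elsewhere it holds because $G_y(s,\cdot)\to0$ uniformly,
while $Z$ stays bounded away from zero. By (\ref{eq:rough}), $K_\omega\leq e^{ms}U$ at
time $s$, hence at all later times. Letting $s\to0$ we get
$K_\omega\leq U\leq e^{4\Lambda}(4\pi t)^{-N/2}+AZ$. $\hfill //$

\section{Heat kernel estimates}

We now take $V=\alpha^2|x|^{-2}$. On radial functions $L$ is then the
two-dimensional heat operator in disguise \cite{BV,VZ}: with $r=|x|$,
\begin{equation}
L\bigl(r^{-\alpha}z(t,r)\bigr)=r^{-\alpha}\Bigl(z_t-z_{rr}-\frac1r z_r\Bigr).
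\label{eq:2d}
\end{equation}

\begin{proposition}{\bf (arbitrary domains)}
For any $\Omega$, bounded or not, the heat kernel of (\ref{eq:H}) satisfies
\begin{equation}
K(t,x,y)\leq c\,t^{-N/2}\Bigl[1+\Bigl(\frac{t}{|x||y|}\Bigr)^{\alpha}\Bigr],
\qquad t>0,\; x,y\in\Omega,
\label{eq:global}
\end{equation}
where $c$ depends only on $N$.
\label{prop:global}
\end{proposition}
{\em Proof.} Put $\rho=|y|$ and
\[
Z(t,x)=\frac{|x|^{-\alpha}}{t+2\rho^2}\exp\Bigl(-\frac{|x|^2}{4(t+\rho^2)}\Bigr).
\]
If the first denominator were $t+\rho^2$, we would have $LZ=0$ by (\ref{eq:2d}).
Therefore
\[
LZ=\Bigl(\frac1{t+\rho^2}-\frac1{t+2\rho^2}\Bigr)Z>0 .
\]
On $Q_y$ we have $t\leq\rho^2$ and $|x|\leq3\rho/2$, so $LZ\geq c_0\rho^{-\alpha-4}$ there,
with $c_0=c_0(N)>0$. Lemma \ref{lem:cut}, applied to $c_0^{-1}\rho^{\alpha+4}Z$, gives
\[
K_\omega(t,x,y)\leq c\bigl(t^{-N/2}+\rho^{\alpha+2-N}Z(t,x)\bigr)
\leq c\bigl(t^{-N/2}+t^{-1}|x|^{-\alpha}|y|^{-\alpha}\bigr),
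\]
because $\alpha+2-N=-\alpha$. Since $t^{-1}=t^{-N/2}t^{\alpha}$, this is
(\ref{eq:global}). $\hfill //$

\begin{theorem}{\bf (critical case)}
Let $\Omega$ be bounded and $D=\sup_\Omega|x|$. The heat kernel of (\ref{eq:H}) satisfies
\[
K(t,x,y)\leq c\,D^{N-2}e^{-t/D^2}\,t^{-N/2}|x|^{-\frac{N-2}{2}}|y|^{-\frac{N-2}{2}},
\qquad t>0,\; x,y\in\Omega,
\]
where $c$ depends only on $N$. In particular (\ref{eq:bft}) holds.
\label{thm:main}
\end{theorem}
{\em Proof.} By scaling we may take $D=1$. For $t\leq1$ the estimate follows from
(\ref{eq:global}), since $|x||y|\leq1$. For $t\geq1$ we use
\[
W(t,x)=e^{-2t}(2-|x|^2)|x|^{-\alpha},
\]
for which (\ref{eq:2d}) gives $LW=2e^{-2t}|x|^{2-\alpha}\geq0$. By the case just treated,
$K_\omega(t,x,y)\leq c|y|^{-\alpha}W(t,x)$ at $t=1$, and hence for all $t\geq1$.
It remains to note that $e^{-2t}\leq c\,e^{-t}t^{-N/2}$. $\hfill //$

\section{Other critical potentials}

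\subsection{A general estimate}

For the remaining potentials of \cite{BFT} no self-similar solution is at hand.
In its place we use the barrier of \cite{IIY,IKO} inside a paraboloid
(cf.\ \cite[(3.4), (3.5)]{IIY}), and Lemma \ref{lem:cut} outside.

\begin{proposition}
Let $0\leq V\leq\Lambda|x|^{-2}$ and $D=\sup_\Omega|x|\leq\infty$. Suppose that
$\Delta\phi+V\phi=0$ in $\Omega\setminus\{0\}$, where $\phi=\phi(r)$ is locally $C^{1,1}$
on $(0,D)$, $\inf\phi>0$, and for some $M$
\begin{equation}
\int_0^r\phi(s)^2s^{N-1}ds\leq Mr^N\phi(r)^2,\qquad 0<r<D.
\label{eq:M}
\end{equation}
Then
\begin{equation}
K(t,x,y)\leq c\,t^{-N/2}\phi(x)\phi(y),\qquad t>0,\; x,y\in\Omega.
\label{eq:gen}
\end{equation}
\label{prop:gen}
\end{proposition}
{\em Proof.} We may assume that $\phi\geq1$. The function $Z=(t+|y|^2)\phi(x)$ has
$LZ=\phi\geq1$, so Lemma \ref{lem:cut} yields
\begin{equation}
K_\omega(t,x,y)\leq c_1t^{-N/2}\phi(x)\phi(y)
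\label{eq:out}
\end{equation}
whenever $t\leq NM|y|^2$. By symmetry (\ref{eq:out}) also holds when $t\leq NM|x|^2$.

Fix $y$ and consider the region $P=\{(t,x):x\in\omega,\ t>NM|x|^2\}$. Let
\[
\zeta(r)=\int_0^r\frac{1}{\phi(s)^2s^{N-1}}\int_0^s\phi(\tau)^2\tau^{N-1}d\tau\,ds .
\]
Then $L(\zeta\phi)=-\phi$, and $0\leq\zeta\leq Mr^2/2$ by (\ref{eq:M}). The function
\[
W=c_1t^{-N/2}\Bigl(2-\frac{N\zeta(x)}{t}\Bigr)\phi(x)\phi(y)
\]
satisfies $LW=c_1N(\frac N2+1)t^{-N/2-2}\zeta(x)\phi(x)\phi(y)\geq0$, and the bracket lies
between $3/2$ and $2$ on $\overline P$. Thus $K_\omega<W$ at the points of $\overline P$
where $t=NM|x|^2$ or $x\in\partial\omega$. Consequently (\ref{eq:mp}) holds for
$v=(K_\omega-W)_+{\bf 1}_P$. Since $0\notin\overline\omega$, $v$ vanishes for small $t$,
and so for all $t$. Hence (\ref{eq:out}) holds in $P$ with $2c_1$ in place of $c_1$.
$\hfill //$

\subsection{Logarithmic terms and operators on $\R^N$}

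For $0<r\leq1$ let $X_1(r)=(1-\log r)^{-1}$, $X_{i+1}=X_1\circ X_i$ and
$\pi_i=X_1\cdots X_i$; by induction $rX_i'=\pi_iX_i$. Given $k\geq0$ and
$\beta_1,\ldots,\beta_k\in(0,1)$ with $\beta_i=1/2$ for $i<k$, we set
\[
\phi_k=r^{-\alpha}\prod_{i=1}^kX_i^{-\beta_i},\qquad
V_k=\frac1{r^2}\Bigl(\alpha^2+\sum_{i=1}^k\beta_i(1-\beta_i)\pi_i^2\Bigr).
\]
The function $z=r^\alpha\phi_k$ satisfies $rz'/z=-\sum_i\beta_i\pi_i$ and
\[
\frac{r(rz')'}{z}=\Bigl(\sum_i\beta_i\pi_i\Bigr)^2-\sum_{j\leq i}\beta_i\pi_i\pi_j
=-\sum_i\beta_i(1-\beta_i)\pi_i^2 ,
\]
so $\Delta\phi_k+V_k\phi_k=0$ by (\ref{eq:2d}). Moreover $r\phi_k'/\phi_k\to-\alpha$ as
$r\to0$. Hence $r^{N-1}\phi_k^2$ is increasing near zero, which gives (\ref{eq:M}) for
small $r$. The condition persists, with a larger $M$, as long as the function stays between
two positive constants. Proposition \ref{prop:gen} therefore applies on the unit ball $B$
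and its subdomains, and after a dilation we obtain the following form of
\cite[Theorem 5.3]{BFT}.

\begin{theorem}{\bf (bounded domains)}
Let $\Omega$ be bounded, $D=\sup_\Omega|x|$ and $V(x)=D^{-2}V_k(|x|/D)$. Then
(\ref{eq:gen}) holds with $\phi(x)=\phi_k(|x|/D)$.
\end{theorem}

We turn to $\Omega=\R^N$. Let $0\leq k<N-2$, take all $\beta_i=1/2$, and put
$a=(N-2+k)/2$. Let $f$ be continuous and radial on $B^c$, with
$0\leq f\leq C|x|^{-2-\sigma}$ for some $\sigma>0$, and define
\begin{equation}
\epsilon_{k,0}=\inf\frac{\int_{B^c}|\nabla u|^2dx-a\int_{\partial B}u^2dS}{\int_{B^c}fu^2dx},
\label{eq:eps}
\end{equation}
the infimum being over all $u$ with $\nabla u,\,u/|x|\in L^2(B^c)$ and nonzero denominator.
The next result is \cite[Theorem 4.3]{BFT} for $k=0$ and \cite[Theorem 5.4]{BFT} for $k\geq1$.

\begin{theorem}{\bf (the whole space)}
Let $0<\epsilon<\epsilon_{k,0}$, and let $V=V_k$ in $B$ and $V=\epsilon f$ in $B^c$. Then
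\[
K(t,x,y)\leq c\,t^{-N/2}\Phi(x)\Phi(y),\qquad t>0,\; x,y\in\R^N,
\]
where $\Phi=\phi_k$ in $B$ and $\Phi=1$ in $B^c$.
\end{theorem}
{\em Proof.} We have $\phi_k(1)=1$ and $\phi_k'(1)=-a$. Continue $\phi_k$ to $r>1$ as the
$C^1$ solution $\psi$ of $(r^{N-1}\psi')'=-\epsilon r^{N-1}f\psi$. This function decreases
as long as it is positive. By Proposition \ref{prop:gen} and the remarks above, it suffices
to show that it stays bounded away from zero.

Suppose instead that $\psi$ decreases to zero as $r\to R$, where $1<R\leq\infty$. Then
$f\not\equiv0$ on $(1,R)$, for otherwise $\psi\geq1-a/(N-2)>0$ there. If $R=\infty$, set
$E=r\psi'+(N-2)\psi$. Since $E'=-\epsilon rf\psi$ is integrable, $r\psi'$ has a limit at
infinity, and this limit is zero because $\psi$ is bounded. Hence
\[
0\leq E(r)=\epsilon\int_r^\infty sf\psi\,ds\leq c\,r^{-\sigma}\psi(r).
\]
Thus $r\psi'/\psi=2-N+O(r^{-\sigma})$, which gives $\psi=O(r^{2-N})$ and
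$\psi'=O(r^{1-N})$. So, whether or not $R$ is finite, $u=\psi{\bf 1}_{\{r<R\}}$ is admissible in
(\ref{eq:eps}). An integration by parts shows that its quotient equals $\epsilon$,
contradicting $\epsilon<\epsilon_{k,0}$. $\hfill //$

\end{document}
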